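# Exact heteroskedastic tensor clustering at any constant multiple of $N^{-1/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Chen showed that an order-three tensor block model with $N$ entries and heteroskedastic noise can be clustered exactly in polynomial time when the signal-to-noise ratio is at least $CN^{-1/4}\log N$. We show that $\varepsilon N^{-1/4}$ suffices for every fixed $\varepsilon>0$, apart from a term that is information-theoretically necessary. The result holds for every order $d\ge3$ and every core of bounded size. The noise needs only second moments, and the maximum variance is replaced by an averaged variance that the algorithm need not know.

## 1. Introduction

### 1.1 Model

Fix $d\ge3$ and $\alpha\in(0,1]$. Let $n_1\le\dots\le n_d$, and write $m=n_1$, $n=n_d$ and $N=\prod_j n_j$. We observe an array $Y$ with independent entries satisfying
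$$\mathbb E Y_e=S\big(z_1(e_1),\dots,z_d(e_d)\big),\qquad \operatorname{Var}Y_e=\omega_e^2<\infty .$$
The core $S$ and the maps $z_j:[n_j]\to[k_j]$ are unknown. Every cluster of mode $j$ has at least $\alpha n_j$ elements, so $k_j\le1/\alpha$.

Let $\Delta_i>0$ be the smallest Frobenius distance between two mode-$i$ slices of $S$, and let $\Delta_{\min}=\min_i\Delta_i$. We measure the noise by
$$\omega^2=\max\Big\{\Big(\frac1N\sum_e\omega_e^4\Big)^{1/2},\ \max_{j,a}\ \frac{n_j}N\sum_{e:\,e_j=a}\omega_e^2\Big\}.$$
Note that $\omega\le\omega_{\max}:=\max_e\omega_e$.

### 1.2 Previous results

Han, Luo, Wang and Zhang [HLWZ] obtained exact clustering for i.i.d. sub-Gaussian noise at the scale $\Delta_{\min}/\omega\approx N^{-1/4}$, with a large prefactor. They also gave evidence that polynomial-time algorithms cannot improve the exponent.

For general heteroskedastic noise, the best result I know is Theorem 1 of Zhou and Chen [ZC]. It takes $d=3$ and $N\ge Cn^2$, and assumes that each noise entry is at most $C\omega_{\max}N^{1/4}/\log n$ in absolute value with probability $1-n^{-24}$. It gives exact clustering with probability $1-O(n^{-10})$ when
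$$\Delta_{\min}\ge C\,\omega_{\max}N^{-1/4}\log n. \tag{1}$$
Their algorithm needs the order of $\omega_{\max}$, which they estimate under an additional assumption. For sparse integer-valued data, Välimaa and Leskelä [VL] prove consistency of a trimmed spectral method.

For a *rank-one* signal it is known that more polynomial time buys an arbitrarily small constant. Ding, Hopkins and Steurer [DHS] proved this for approximate recovery under unit-variance noise. See also Li [Li] and Kothari and Xu [KX] for Gaussian tensor PCA, and Schmidhuber and Hastings [SH] for planted $k$XOR and related Boolean problems. These results do not cover a general core, whose components may cancel in the underlying counts and may have arbitrarily different sizes.

### 1.3 The new result

**Theorem 1.** There are $C_0,c_0>0$, depending only on $d$ and $\alpha$, such that the following holds. Assume $m\ge C_0$ and $N/n\ge C_0\log n$. Let $q,r$ be integers with
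$$1\le q\le c_0\log m,\qquad 1\le r\le 11\log n/\log m .$$
A randomized algorithm with input $(Y,i,k_i,\alpha,q,r)$ and running time $N^{O(q)}$ recovers the partition of mode $i$ exactly, with probability at least $1-m^{-r}/d$, whenever
$$\Delta_i^2\ \ge\ C_0\,\omega^2\left(\frac{r}{q^{(d-2)/2}\sqrt N}+\frac{\sqrt{n_in}\,\log n}{N}\right). \tag{2}$$

Running time counts arithmetic operations. Taking $r=\lceil10\log n/\log m\rceil$ gives the following consequences, each with probability at least $1-n^{-10}$ for all modes simultaneously.

1. **Any constant suffices.** Fix $\gamma,\varepsilon>0$ and suppose $m\ge n^\gamma$ and $N\ge n^{2+\gamma}$. Then $r\le11/\gamma$ and the second term in (2) is $o(N^{-1/2})$. So for large $n$ the condition
$$\Delta_{\min}\ge\varepsilon\,\omega N^{-1/4}$$
suffices, in polynomial time, with $q=O(1+\varepsilon^{-4/(d-2)})$. To my knowledge this is new for tensor block models even with i.i.d. Gaussian noise.

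2. **The guarantee (1) is improved throughout its range.** For $d=3$ and $N\ge Cn^2$, the choice $q=1$ shows that $\Delta_{\min}\ge C\omega N^{-1/4}\sqrt{\log n}$ suffices, however unbalanced the dimensions. No tail assumption or knowledge of the noise level is used.

3. **The gain can be polynomial.** In an $n\times n\times n$ array, give the entries $(a,a,a)$ variance $n$ and all others variance $1$. Then $\omega^2\le2$. Condition (1) asks for $\Delta_{\min}\gtrsim n^{-1/4}\log n$, whereas we need only $\varepsilon n^{-3/4}$.

4. **Sparse hypergraphs.** Consider an $n\times n\times n$ Bernoulli array with core $pB$, where $B$ is fixed and has distinct slices in each mode. Then $p\ge\varepsilon n^{-3/2}$ suffices, whereas (1) requires $p\gtrsim n^{-3/2}\log^2n$.

The algorithm differs from that of [ZC] and is not intended to be practical. As in their main theorem, the number of clusters is bounded. I do not improve their extension to a growing number of clusters. Section 6 discusses the sharpness of (2).

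### 1.4 Method

We sum over self-avoiding tensor networks and evaluate the sums by colour coding [AYZ], following [HS, DHS, Li]. Chains of small blocks appear in [Li]. Our family of networks is designed to have two further properties. Its mean is a positive semidefinite kernel that separates clusters for every core, and two long parallel paths make its variance polynomially small.

Differencing slices removes all dependence on the size and conditioning of the core. The remaining steps use Grothendieck's inequality, as in [GV], and the classical median-of-means estimator.

## 2. Accurate matrices and rounding

In Sections 2–4, fix $\beta,\eta\in(0,1)$. Constants there depend only on $d,\beta,\eta$, and the symbols $S,z_j$ are local.

A *block array* is an array $Z$ on $V_1\times\dots\times V_d$ with independent entries of finite variance and mean
$$X_e=S\big(z_1(e_1),\dots,z_d(e_d)\big),\qquad \|S\|_\infty\le1,$$
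in which each value of $z_j$, called a *type*, occupies at least a fraction $\beta$ of $V_j$. Put $M=|V_1|$. Two mode-1 types $c,c'$ are *far* if $\|S(c,\cdot)-S(c',\cdot)\|_\infty>\eta$.

An $M\times M$ matrix $F$ is *accurate* if there are $g>0$ and a symmetric matrix $K_{ab}=K(z_1(a),z_1(b))$ such that
$$K(c,c)-2K(c,c')+K(c',c')\ge g\quad\text{for all far }c,c', \tag{3}$$
$$\|F-K\|_F^2\le\frac{\eta\beta^2}{200}\,g^2M^2. \tag{4}$$

Write $F_a$ for row $a$ of $F$. A *ball* of $F$ is a set $\{b:\|F_b-F_a\|_2\le\rho\}$, for some $a$ and $\rho$, that has at least $\beta M/2$ elements. There are at most $M^2$ balls, and rescaling $F$ does not change them.

**Lemma 2.** If $F$ is accurate, then for each type $c$ some ball $T$ satisfies
$$\operatorname*{avg}_{b\in T}\|S(z_1(b),\cdot)-S(c,\cdot)\|_\infty\le3\eta .$$

*Proof.* By (3), two rows of $K$ with far types differ by at least $g/2$ on at least $\beta M$ columns. Their distance is therefore at least $D=g\sqrt{\beta M}/2$.

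Call $b$ bad if $\|F_b-K_b\|_2>D/5$. By (4), at most $\eta\beta M/2$ indices are bad. Choose $a$ of type $c$ that is not bad, and take radius $2D/5$. The resulting set $T$ contains every index of type $c$ that is not bad, so $|T|\ge\beta M/2$.

Every member of $T$ whose type is far from $c$ is bad. Such members form at most a fraction $\eta$ of $T$, and each contributes at most $2$ to the average. Every other member contributes at most $\eta$. ∎

## 3. The network estimator

For a block array write
$$p_j=|V_j|,\qquad P=\prod_jp_j,\qquad \mu=\min_jp_j,\qquad \nu(Z)=\Big(\sum_e(\operatorname{Var}Z_e)^2\Big)^{1/2}.$$

**Lemma 3.** For $d\ge3$ there are constants $\theta,\kappa,C>0$ with the following property. Suppose
$$M\ge C,\qquad \mu\ge M^{3/4},\qquad 1\le q\le\frac{\kappa\log M}{4d},\qquad \nu(Z)\le\theta q^{(d-2)/2}P .$$
Then a randomized algorithm computes, in time $P^{O(q)}$, a matrix $F$ that is accurate with probability at least $1-CM^{-1/8}$. Rescaling $Z$ only rescales $F$.

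*Proof.* Let $t=2+2qL(d-1)$, where the integer $L\ge1$ is chosen in Step 4 so that $t\le\frac18\log M$. In bounds of the form $C^t$, the constant does not depend on $q$, $L$ or $\theta$.

**Step 1: construction.** A *network* is a multigraph on $t$ nodes in which each edge has a mode. It is built as follows.

- Two nodes are *terminals*. Each has a half-edge of mode 1, called its *root*.
- For each $j=2,\dots,d$, a path with $2qL$ interior nodes joins the terminals. Its edges have modes $j,1,j,\dots,1,j$. These internally disjoint paths form the *backbone*, which is the same for all networks.
- The interior of path $j$ is cut into $L$ blocks of $2q$ consecutive nodes. In each block, for each mode $l\notin\{1,j\}$, we add a perfect matching of mode-$l$ edges.

Every node meets exactly one edge or root of each mode. In a uniformly random network the matchings are independent and uniform.

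Fix $a\ne b$ in $V_1$. A *labelling* $\varphi$ gives the roots the labels $a,b$ and gives each mode-$j$ edge a label in $V_j$. It is *injective* if the labels within each mode, including those of the roots, are distinct. The labels at a node $x$ specify an entry $\varphi(x)$ of the array. Put
$$Z_{G,\varphi}=\prod_xZ_{\varphi(x)}.$$
No two nodes share all $d$ edges, since the network is connected and $t>2$. So under an injective labelling the $t$ entries are distinct.

Colour every index of every mode independently and uniformly, using a separate palette of $t$ colours for each mode. For injective $\varphi$, let $\chi(\varphi)$ be the indicator that its non-root labels have distinct colours, divided by the probability of this event. Each mode has at most $t/2$ edges, so $0\le\chi\le2^{dt/2}$, and $\mathbb E\chi=1$. Define $F_{aa}=0$ and
$$F_{ab}=\operatorname*{avg}_G\ \operatorname*{avg}_{\varphi\text{ injective}}\ \chi(\varphi)Z_{G,\varphi}.$$

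To compute $F_{ab}$, work in the commutative algebra with one generator for each colour, every generator having square zero. Its dimension is $2^{dt}\le P$. Weight each edge label by the generator of its colour, and exclude $a,b$ as mode-1 edge labels. Exactly the labellings with distinct colours survive, and these are injective.

The sum over the matchings and internal labels of one block is a matrix over this algebra, indexed by the labels of the two edges leaving the block. Enumeration computes it in time $P^{O(q)}$. Multiply these matrices along each path, contract with the two terminal slices, add the coefficients, and normalize.

**Step 2: the mean.** Let $K(c,c')$ be the average of $X_{G,\varphi}$ over $G$ and over independent uniform edge labels, with roots of types $c,c'$. Then $|K|\le1$. Independent labels fail to be injective with probability at most $dt^2/\mu$, so
$$|\mathbb EF_{ab}-K_{ab}|\le2dt^2/\mu\qquad(a\ne b). \tag{5}$$

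Let $\pi_j$ denote the type proportions in $V_j$, and set
$$\tilde S(c_1,\dots,c_d)=S(c_1,\dots,c_d)\prod_j\sqrt{\pi_j(c_j)},\qquad v_c=\tilde S(c,\cdot)/\sqrt{\pi_1(c)} .$$
For $j\ge2$, contract $\tilde S$ with independent standard Gaussian vectors $\gamma_l$ in the modes $l\notin\{1,j\}$. This gives a matrix $\Gamma_j$ whose rows are indexed by mode-$j$ types. By Wick's formula, one block of path $j$, averaged over its matchings, equals
$$A_j=\frac{\mathbb E(\Gamma_j\Gamma_j^\top)^q}{((2q-1)!!)^{d-2}}\succeq0 .$$
Consequently
$$K(c,c')=\big\langle v_c,\ (A_2^L\otimes\dots\otimes A_d^L)\,v_{c'}\big\rangle. \tag{6}$$

For a unit vector $x$, let $y=\tilde S\times_jx$ be the contraction of $\tilde S$ with $x$ in mode $j$. We claim that
$$x^\top A_jx\ge\|y\|_\infty^{2q}\ge\big(\beta^{d-1}\|y\|_F^2\big)^q. \tag{7}$$
First, $x^\top(\Gamma_j\Gamma_j^\top)^qx\ge\|\Gamma_j^\top x\|_2^{2q}$ by convexity. Let $(c_l)_{l\ne j}$ locate an entry of $y$ of largest magnitude. Given the variables $\gamma_l(c_l)$, coordinate $c_1$ of $\Gamma_j^\top x$ has conditional mean $\pm\|y\|_\infty\prod_l\gamma_l(c_l)$. Jensen's inequality now gives the first inequality in (7). The second holds because $y$ has at most $\beta^{-(d-1)}$ entries.

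Suppose $c,c'$ are far, so that $\|v_c-v_{c'}\|^2\ge\beta^{d-1}\eta^2$. Expand this difference in products of orthonormal eigenvectors of the $A_j$. Some such product $x=x_2\otimes\dots\otimes x_d$ has
$$\langle v_c-v_{c'},x\rangle^2\ge\beta^{2d-2}\eta^2 .$$
One of $\langle v_c,x\rangle^2$ and $\langle v_{c'},x\rangle^2$ is at least a quarter of this. Hence $\|\tilde S\times_jx_j\|_F^2\ge\beta^{2d-1}\eta^2/4$ for every $j\ge2$.

Put $c_*=\beta^{3d}\eta^2/4$. By (7), each $x_j$ has eigenvalue at least $c_*^q$. Keeping only the term of $x$ in the quadratic form (6) at $v_c-v_{c'}$ proves (3) with
$$g=c_*^{\,1+qL(d-1)}=c_*^{\,t/2}. \tag{8}$$

**Step 3: the variance.** Let $(G,\varphi)$ and $(G',\psi)$ be independent uniform networks with injective labellings and the same roots. Then $\operatorname{Var}F_{ab}$ is the average of
$$\operatorname{Cov}(\chi(\varphi),\chi(\psi))\,X_{G,\varphi}X_{G',\psi}+\mathbb E[\chi(\varphi)\chi(\psi)]\operatorname{Cov}(Z_{G,\varphi},Z_{G',\psi}).$$
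The first term vanishes unless the labellings share a non-root label. Its average is at most $C^t/\mu$.

The second term vanishes unless they share an entry. In that case it is at most $C^t\prod_{e\text{ shared}}w_e$, where $w_e=1+\operatorname{Var}Z_e$. For large $M$,
$$\|w\|:=\big(\operatorname*{avg}_ew_e^2\big)^{1/2}\le1+\nu(Z)/\sqrt P\le2\theta q^{(d-2)/2}\sqrt P. \tag{9}$$

Let $H\ne\emptyset$ be the set of nodes of $G'$ whose entries are shared. Let $f$ be the injection from $H$ to the nodes of $G$ defined by $\psi(x)=\varphi(f(x))$. Since both labellings are injective, $f$ is a mode-preserving isomorphism from $G'[H]$ to $G[f(H)]$.

Write $h=|H|$, and let $u\in\{0,1,2\}$ be the number of terminals in $H$. Let $b_0$ and $b_1$ be the numbers of backbone edges and matching edges of $G'$ with exactly one endpoint in $H$. The numbers $h,u,b_0$ depend only on $H$. The triple $(G,H,f)$ determines $G'[H]$, and hence $b_1$. We use four estimates.

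*(i) Choices of $f$.* The backbone is connected, so its restriction to $H$ has at most $1+b_0$ components. On each component $f$ is determined by one value, because a node has only one edge of each mode. Given $G$ and $H$, there are thus at most $t^{1+b_0}$ choices of $f$.

*(ii) Matchings.* A uniform perfect matching on $2q$ points contains $k$ specified disjoint edges with probability
$$\prod_{l=0}^{k-1}\frac1{2q-1-2l}\le\frac{(q-k)!}{q!}\le(3/q)^k .$$
So $G'$ contains the required edges inside $H$ with probability at most $(3/q)^{((d-2)(h-u)-b_1)/2}$.

*(iii) Labels.* If $b^{(j)}$ edges of mode $j$ leave $H$, then $(h+b^{(j)}-u\mathbf 1_{j=1})/2$ edges of that mode touch $H$, not counting roots. Given $(G,\varphi,H,f)$ and $G'$, all their labels under $\psi$ are prescribed. Each prescription has conditional probability at most $2/p_j$. The total probability is at most
$$2^{dt}P^{-h/2}M^{u/2}\mu^{-(b_0+b_1)/2}.$$

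*(iv) Weights.* The preceding bounds do not depend on $a,b,\varphi$, so we now average over these. They are independent uniform labels conditioned on injectivity, an event of probability at least $1/2$. Each label occurs in at most two factors of $\prod_{x\in f(H)}w_{\varphi(x)}$. Applying Cauchy–Schwarz to one label at a time (Finner's inequality [Fi]) bounds the average of this product by $2\|w\|^h$.

Multiply these estimates and use (9). The powers of $P$ cancel, and the remaining power of $q$ is $q^{(d-2)u/2+b_1/2}$. Since $q\le t$ and $q\le\mu$, the total contribution of a given $H$ is at most
$$C^t(2\theta)^h\,M^{u/2}\,(t/\sqrt\mu)^{b_0}. \tag{10}$$

We will have $2\theta\le1$, and $t\le\sqrt\mu$ for large $M$. The backbone consists of $d-1\ge2$ parallel paths, which leaves three cases.

- If $u\le1$, then $b_0\ge2$. So (10) is at most $C^tM^{1/2}/\mu\le C^tM^{-1/4}$.
- If $u=2$ and $b_0\ge4$, then (10) is at most $C^tM/\mu^2\le C^tM^{-1/2}$.
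- If $u=2$ and $b_0<4$, then $H$ contains all but at most one of the paths. Hence $h\ge t/2$, and (10) is at most $C^tM(2\theta)^{t/2}$.

**Step 4: parameters.** Sum over the at most $2^t$ sets $H$. Add the squared bias (5) and the diagonal error, and divide by $g^2$ from (8). For a constant $C_1\ge3$ we obtain
$$\frac{\mathbb E\|F-K\|_F^2}{g^2M^2}\le C_1^t\big(M^{-1/4}+M(2\theta)^{t/2}\big).$$
Set $\kappa=1/(8\log C_1)$ and $2\theta=\exp(-5/\kappa)$. The bound on $q$ lets us choose $L$ with $\frac\kappa2\log M\le t\le\kappa\log M$. Then $C_1^t\le M^{1/8}$ and $(2\theta)^{t/2}\le M^{-5/4}$, so the right side is at most $2M^{-1/8}$. Markov's inequality gives (4). ∎

## 4. The matrix estimator

**Lemma 4.** Let $Z$ be an $M\times p$ block array in which every column has average variance at most $\sigma^2$. Suppose that $\delta$ is at most a small constant and that
$$\max\{1/M,\ \sigma^2/p,\ \sigma^2/\sqrt{Mp}\}\le\delta^4 .$$
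Given $Z$ and $\delta$, one can compute in polynomial time a matrix $F$ that is accurate with probability at least $1-C\delta$. Rescaling $Z$ only rescales $F$.

*Proof.* Write $Z=X+E$ and $v_{aj}=\operatorname{Var}E_{aj}$. Let $\|B\|_\square=\max\{x^\top By:\|x\|_\infty,\|y\|_\infty\le1\}$, and let $B^\circ$ be $B$ with its diagonal set to zero. We first bound the finite quantity $\Lambda=\mathbb E\|(EE^\top)^\circ\|_\square$.

Averaging over random bipartitions of the rows gives
$$\Lambda\le4\max_{J\subset[M]}\mathbb E\max_{y\in\{\pm1\}^{J^c}}\sum_{a\in J}|\langle E_a,w_y\rangle|,\qquad w_y=\sum_{b\notin J}y_bE_b .$$
Condition on the rows outside $J$. By Cauchy–Schwarz, the conditional mean of the inner sum is at most $M\sigma\|w_y\|_2$. Moreover,
$$\mathbb E\max_y\|w_y\|_2^2\le Mp\sigma^2+\Lambda .$$

Let $\epsilon_a$ be independent uniform signs. By symmetrization and the contraction principle [LT, Theorem 4.12], the expected maximum of the centred sums is at most
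$$C\,\mathbb E\sum_{b\notin J}\Big|\sum_{a\in J}\epsilon_a\langle E_a,E_b\rangle\Big|\le C\Big(M\sum_{a,b,j}v_{aj}v_{bj}\Big)^{1/2}\le C\sigma^2M\sqrt{Mp}.$$
Thus $\Lambda\le4M\sigma\sqrt{Mp\sigma^2+\Lambda}+C\sigma^2M\sqrt{Mp}$, which yields
$$\Lambda\le C\sigma^2\big(M\sqrt{Mp}+M^2\big).$$
Also, $\mathbb E\|XE^\top\|_\square\le\sum_{a,b}\mathbb E|\langle X_a,E_b\rangle|\le M^2\sigma\sqrt p$.

Put $\hat K=(ZZ^\top)^\circ/p$ and $K=XX^\top/p$. The diagonal of $K$ has $\square$-norm at most $M$, so
$$\mathbb E\|\hat K-K\|_\square\le C\delta^2M^2 .$$
The matrix $K$ satisfies (3) with $g=\beta\eta^2$.

Let $\mathcal C$ be the set of positive semidefinite matrices with diagonal at most 1, and let $\|B\|_*=\max_{A\in\mathcal C}|\langle A,B\rangle|$. Grothendieck's inequality gives $\|B\|_*\le2\|B\|_\square$. Hence $\|\hat K-K\|_*\le\delta M^2$ with probability at least $1-C\delta$.

Solve the following convex program to within a factor of 2:
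$$\text{minimize }\ \|\hat K-F\|_*+\delta M^2\tau\qquad\text{over }\tau\ge0,\ F\in\tau\mathcal C .$$
The program is homogeneous in $\hat K$, and its value lies between $\delta\|\hat K\|_*$ and $\|\hat K\|_*$. After normalizing $\hat K$, semidefinite programming therefore solves it to this accuracy in polynomial time.

On the event above, the point $(K,1)$ has value at most $2\delta M^2$. So $\tau\le4$ and $\|F-K\|_*\le5\delta M^2$, and
$$\|F-K\|_F^2=\langle F-K,F\rangle-\langle F-K,K\rangle\le25\delta M^2 .$$
This gives (4) when $\delta$ is small. ∎

## 5. Proof of Theorem 1

We return to the notation of Section 1 and assume $k_i\ge2$. Constants $C,c$ now depend only on $d,\alpha$. We choose $C_0$ last. Put
$$s=\omega^2\sqrt{n_in}\,\log n/N .$$
For a union $I$ of mode-$i$ clusters, let $\lambda=\lambda(I)$ be the largest sup-norm distance between the slices of $S$ belonging to those clusters. If $\lambda>0$, then $\lambda^2\ge\alpha^{d-1}\Delta_i^2$, and (2) gives
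$$\frac{r\omega^2}{\lambda^2}\le\frac C{C_0}q^{(d-2)/2}\sqrt N,\qquad s\le\frac C{C_0}\lambda^2. \tag{11}$$

**Proposition 5.** Given $I$, one can compute in time $N^{O(q)}$ a symmetric function $D_I$ on pairs in $I$ such that, with probability at least $1-Cm^{-2r}-2n^{-12}$:

- **(a)** $D_I(a,b)\le C(\lambda\sqrt s+s)$ whenever $a,b$ lie in the same cluster;
- **(b)** if $\lambda>0$, then $D_I(a,b)\ge c\lambda^2$ whenever the core slices of $a,b$ are at sup-norm distance at least $\alpha\lambda$.

### 5.1 Proposition 5 implies the theorem

Start with the one-part partition of $[n_i]$. For each current part $I$, compute a minimum spanning tree for the weights $D_I$. Delete the heaviest edge among all these trees, which splits one part in two. Stop when there are $k_i$ parts. If a part ever has fewer than $\alpha n_i$ elements, report failure.

Regard the algorithm's random choices for each possible $I$ as drawn in advance. There are at most $2^{1/\alpha}$ unions of clusters, and $m^r\le n^{11}$. So (a) and (b) hold for all these unions with probability at least $1-m^{-r}/d$. On this event we show by induction that every part is a union of clusters.

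If $I$ is a single cluster, all its weights are at most $Cs$.

Otherwise, join two clusters in $I$ when their slices are at distance less than $\alpha\lambda$. This graph has at most $1/\alpha$ vertices. It is disconnected, since connectedness would make every distance smaller than $\lambda$. By (b) and (11), the heaviest edge of the spanning tree of $I$ has weight at least
$$c\lambda^2>C(\lambda\sqrt s+s).$$

The algorithm therefore splits a part that contains several clusters. Every pair across the resulting cut has weight at least that of the deleted edge, because the tree is a minimum spanning tree. By (a), no cluster is cut. After $k_i-1$ splits, the parts are exactly the clusters. ∎

It remains to prove Proposition 5. Set
$$\beta=\alpha^2/2,\qquad \eta=3^{-d}\alpha^4/20,\qquad R=40r,$$
and let $\ell$ be the least odd integer exceeding $15(2d+13)\log n$.

### 5.2 Differencing and sample splitting

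All splits below are into parts whose sizes differ by at most one. A *layout* consists of the following random choices.

Order $I$ at random and cut it into three *folds*. Within each fold, pair consecutive elements, discarding a leftover element. For a given fold, let $V_i$ be its set of ordered pairs, and let $V_j=[n_j]$ for $j\ne i$. Define
$$Z(\dots,(a,a'),\dots)=Y(\dots,a,\dots)-Y(\dots,a',\dots).$$
The entries of $Z$ are independent. Its types are ordered pairs of clusters of $I$ in mode $i$, and clusters in the other modes. We write $z(\cdot)$ for the type of an index. The core $S'$ of $Z$ satisfies $\|S'\|_\infty\le\lambda$. By the definition of $\omega$,
$$\nu(Z)\le\sqrt{2N}\,\omega^2,\qquad\sum_{e:\,e_d=x}\operatorname{Var}Z_e\le2\omega^2N/n\quad(x\in V_d). \tag{12}$$

Split each $V_j$ at random into halves $V_j^0$ and $V_j^1$. Split $V_d^0$ at random into $W_1,\dots,W_R$, and split $V_d^1$ at random into $U_1,\dots,U_\ell$.

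Call the layout *balanced* if, for every fold, each of these sets contains each type in proportion at least $\beta$. In a set of size $k$, the proportion of a type has mean at least $3\alpha^2/4$. Its variance is $O(1/k)$, because the type indicators have pairwise covariances $O(1/k)$ under sampling without replacement. By Chebyshev's inequality, the layout is unbalanced with probability at most
$$C/m+C(R^2+\ell^2)/n\le1/2 .$$
We draw $\lceil20\log n\rceil$ independent layouts. At least one is balanced, except with probability $n^{-12}$.

### 5.3 Finding nearly homogeneous boxes

For each layout, each fold and each $W\in\{W_1,\dots,W_R\}$, run the following *trial*.

For $j=1,\dots,d-1$, suppose that $T_1,\dots,T_{j-1}$ have been chosen. Average $Z$ over $T_1\times\dots\times T_{j-1}$, and restrict the result to
$$V_j^1\times V_{j+1}^0\times\dots\times V_{d-1}^0\times W .$$
Call this array $Z^{(j)}$. Compute a matrix $F$ from it using:

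- Lemma 3 with parameter $q$, if $j=1$;
- Lemma 3 with parameter $1$ and order $d-j+1$, if $1<j<d-1$;
- Lemma 4 with $\delta=m^{-1/10}$, if $j=d-1$.

Then branch over all balls $T_j\subset V_j^1$ of $F$. The trial lists at most $n^{2(d-1)}$ tuples $(T_1,\dots,T_{d-1})$, and every listed tuple has $|T_j|\ge cn_j$.

Suppose now that $\lambda>0$ and that the layout is balanced. The arrays $Z^{(j)}/\lambda$ are then block arrays. The algorithm need not know $\lambda$, because balls are invariant under rescaling.

Different steps of a trial read disjoint entries: for $j<j'$, step $j$ uses $V_{j'}^0$ while step $j'$ uses $V_{j'}^1$. We may therefore apply the lemmas conditionally on the earlier steps. We check their hypotheses.

*Steps $j<d-1$.* Here $cn_j\le M\le n_j$. The other side lengths are at least $cn_j$, except that $|W|\ge cn/\log n$. All are at least $M^{3/4}$. The bound on $q$ holds when $c_0$ is small.

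Put $Q=\prod_{l<j}|T_l|$. Cauchy–Schwarz gives $\nu(Z^{(j)})\le Q^{-3/2}\nu(Z)$, and $Z^{(j)}$ has $P\ge cN/(rQ)$ entries. By (11) and (12),
$$\frac{\nu(Z^{(j)}/\lambda)}P\le\frac C{C_0}\cdot\frac{q^{(d-2)/2}}{\sqrt Q}.$$
For $j=1$ this is at most $\theta q^{(d-2)/2}$. For $j>1$ it is at most $\theta$, since $Q\ge cm$ and $q\le\log m$.

*Step $j=d-1$.* Here $M\ge cn_{d-1}$ and $p\ge cn/r$. By (12), we may take $\sigma^2=C\omega^2nn_{d-1}/(\lambda^2N)$. Then (11) gives
$$\max\Big\{\frac{\sigma^2}p,\frac{\sigma^2}{\sqrt{Mp}}\Big\}\le\frac{Cr\omega^2\sqrt{nn_{d-1}}}{\lambda^2N}\le C\Big(\frac qm\Big)^{(d-2)/2}\le\delta^4 .$$
Also $1/M\le\delta^4$.

Now fix target types $c_1,\dots,c_{d-1}$, and follow the branch supplied by Lemma 2 for these types. Every matrix along this branch is accurate, except with probability $Cm^{-1/10}\le m^{-1/20}$. Define
$$\epsilon_j=\frac1\lambda\operatorname*{avg}_{b\in T_j}\big\|S'(c_1,\dots,c_{j-1},z(b),\cdot)-S'(c_1,\dots,c_j,\cdot)\big\|_\infty .$$
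Suppose that each $x_l$ is either $c_l$ or the type of a uniform element of $T_l$. Replacing the $x_l$ by $c_l$ from left to right gives
$$\mathbb E\|S'(x_1,\dots,x_j,\cdot)-S'(c_1,\dots,c_j,\cdot)\|_\infty\le\lambda\sum_{l\le j}\epsilon_l. \tag{13}$$

In particular, the core of $Z^{(j)}$ is within $\lambda\sum_{l<j}\epsilon_l$ of $S'(c_1,\dots,c_{j-1},\cdot)$ in sup norm. Lemma 2 therefore gives $\epsilon_j\le3\eta+2\sum_{l<j}\epsilon_l$, and hence
$$\sum_{j<d}\epsilon_j\le3^d\eta=\alpha^4/20. \tag{14}$$

Given the layout, the $R$ trials of a fold are independent, so all fail with probability at most $m^{-2r}$. There are boundedly many targets. Thus, except with probability $Cm^{-2r}$, every fold of the first balanced layout lists a tuple satisfying (14) for every target.

### 5.4 Comparing two indices

We use the following form of the median-of-means bound.

**(MM)** If $\xi_1,\dots,\xi_\ell$ are independent and their average variance is at most $\tau^2$, then with probability at least $1-\exp(-\ell/15)$ at least three quarters of them lie within $4\tau$ of their means.

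Indeed, Chebyshev's inequality bounds the average exceptional probability by $1/16$, and Hoeffding's inequality does the rest.

Let $Y_a$ denote the mode-$i$ slice of $Y$ at $a$. For each pair $a,b\in I$, each layout, each fold containing neither $a$ nor $b$, and each tuple listed for that fold, we define a score below. Let $D_I(a,b)$ be the largest score, or zero if there is none.

Each score uses only entries that the trials of its fold did not read. We apply (MM) conditionally on those trials. There are at most $n^{2d+1}$ scores, so (MM) holds for all of them except with probability $n^{-12}$. The variance bounds below do not require a balanced layout.

**Case $i=d$.** The box $B=T_1\times\dots\times T_{d-1}$ has at least $cN/n\ge\ell$ elements. Split it into $\ell$ groups. Let $\xi_h$ be the average of $Y_a-Y_b$ over group $h$, and take the score to be $(\operatorname{median}_h\xi_h)^2$.

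The average variance is at most
$$\tau^2=C\ell\,\omega^2(N/n)/|B|^2\le Cs .$$
If $a,b$ lie in the same cluster, all the means vanish, which gives (a).

For (b), put $c_d=(z_d(a),z_d(b))$ and choose $c_1,\dots,c_{d-1}$ so that $y=S'(c_1,\dots,c_d)$ has $|y|\ge\alpha\lambda$. Take a tuple satisfying (14) for this target. Each group has at least $|B|/(2\ell)$ elements, so (13) gives
$$\operatorname*{avg}_h|\mathbb E\xi_h-y|\le\alpha^4\lambda/10 .$$
At most one fifth of the groups have $|\mathbb E\xi_h-y|>\alpha\lambda/2$. By (MM), more than half of the $\xi_h$ lie within $\alpha\lambda/2+4\tau$ of $y$. By (11), the median has absolute value at least $\alpha\lambda/4$.

**Case $i<d$.** For $x\in V_d^1$, define:

- $y_x$, the average of $Z(\cdot,x)$ over $\prod_{j<d}T_j$;
- $w_x$, the average of $(Y_a-Y_b)(\cdot,x)$ over $\prod_{j<d,\,j\ne i}T_j$.

Let $\xi_h=\operatorname{avg}_{x\in U_h}y_xw_x$, and take the score to be $|\operatorname{median}_h\xi_h|$.

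All the $y_x$ and $w_x$ are conditionally independent, with means at most $\lambda$ in absolute value. The slice bounds on the variance give
$$\operatorname{Var}y_x\le C\omega^2n/N,\qquad\sum_x\operatorname{Var}w_x\le C\omega^2n^2n_i/N .$$
Moreover,
$$\operatorname{Var}(y_xw_x)\le\lambda^2(\operatorname{Var}y_x+\operatorname{Var}w_x)+\operatorname{Var}y_x\operatorname{Var}w_x .$$
Since $|U_h|\ge cn/\ell$, the average variance of the $\xi_h$ is at most
$$\tau^2=C\ell\Big(\frac{\lambda^2\omega^2n_i}N+\frac{\omega^4nn_i}{N^2}\Big)\le C(\lambda^2s+s^2).$$
If $a,b$ lie in the same cluster, then $\mathbb Ew_x=0$ for all $x$, which gives (a).

For (b), put $c_i=(z_i(a),z_i(b))$ and choose the other types so that $|S'(c_1,\dots,c_d)|\ge\alpha\lambda$. Take a tuple satisfying (14) in the first balanced layout. By (13), both $\mathbb Ey_x$ and $\mathbb Ew_x$ are within $\alpha^4\lambda/20$ of $S'(c_1,\dots,c_{d-1},z(x))$. Type $c_d$ occupies at least a fraction $\beta$ of every $U_h$. Therefore
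$$\mathbb E\xi_h\ge\beta\alpha^2\lambda^2-\alpha^4\lambda^2/10=\tfrac25\alpha^4\lambda^2\qquad\text{for every }h.$$
By (11), $4\tau\le\alpha^4\lambda^2/5$, so the score is at least $\alpha^4\lambda^2/5$.

The construction makes $N^{O(1)}$ calls to Lemmas 3 and 4, so it takes time $N^{O(q)}$. This proves Proposition 5 and Theorem 1. ∎

## 6. Sharpness

Two standard calculations put (2) in context. Take $\mathbb EY_e=\lambda\prod_jx_j(e_j)$, with independent uniform sign vectors $x_j$ and standard Gaussian noise. Then $\omega=1$ and $\Delta_i^2=2^{d+1}\lambda^2$. The model satisfies our assumptions with $\alpha=1/3$, with probability tending to one as $m\to\infty$.

**The second term is necessary for the longest mode.** Reveal $x_1,\dots,x_{d-1}$. Recovering $x_d$ becomes $n$ independent tests, each with optimal error $\Phi(-\lambda\sqrt{N/n})$, where $\Phi$ is the normal distribution function. If $\lambda^2\le n\log n/N$, this error is at least $n^{-1/2-o(1)}$. Any estimator then recovers the partition with probability at most $2(1-n^{-1/2-o(1)})^n\to0$.

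**The first term has the form predicted by low-degree polynomials.** By the formula for additive Gaussian models in [KWB], the projection of the likelihood ratio onto polynomials of degree at most $D$ has squared norm
$$\sum_{h\le D}\frac{\lambda^{2h}}{h!}\prod_j\mathbb E\langle x_j,x_j'\rangle^h\le\sum_{h\le D,\ h\text{ even}}\big(\lambda^4ND^{d-2}\big)^{h/2},$$
where the $x_j'$ are independent copies of the $x_j$. The inequality uses $\mathbb E\langle x_j,x_j'\rangle^h\le(h-1)!!\,n_j^{h/2}$ and $((h-1)!!)^2\le h!$ for even $h$.

The squared norm is $1+o(1)$ when $\lambda^2=o(D^{-(d-2)/2}N^{-1/2})$. For bounded $r$, this scale is the first term of (2) with $D$ in place of $q$. This is evidence that the tradeoff is the right one. It is not a lower bound on running time.
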